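# A short proof of the Bonk–Kleiner uniformization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bonk and Kleiner that an Ahlfors 2-regular metric 2-sphere is quasisymmetric to the round sphere if and only if it is linearly locally contractible. The same argument proves their characterization of quasispheres by combinatorial modulus. Both results are obtained in quantitative form. We take any sufficiently fine triangulation, give each edge length $1$ or $\delta$, and apply the classical uniformization theorem. The estimate that makes this work comes from the nonplanarity of $K_{3,3}$.

## 1. Introduction

### The theorems

A *metric sphere* is a metric space $(Z,d)$ homeomorphic to $\mathbb S^2$. We identify $\mathbb S^2$ with $\widehat{\mathbb C}$ and give it the chordal metric $\sigma$, of diameter $2$. Open and closed balls are written $B(x,r)$ and $\bar B(x,r)$.

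Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f\colon Z\to\widehat{\mathbb C}$ is *$\eta$-quasisymmetric* if
$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad \sigma(fx,fy)\le\eta(t)\,\sigma(fx,fz).$$
If such $f$ and $\eta$ exist, $Z$ is a *quasisphere*. The space $Z$ is

- *doubling* if every ball is covered by a bounded number of balls of half the radius;
- *Ahlfors 2-regular* if $C^{-1}r^2\le\mathcal H^2(\bar B(x,r))\le Cr^2$ for $0<r\le\operatorname{diam}Z$;
- *$\lambda$-linearly locally contractible* if every ball $B(x,r)$ with $r\le\operatorname{diam}Z/\lambda$ is contractible in $B(x,\lambda r)$;
- *$\lambda$-LLC* if any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$.

Here $C,\lambda\ge1$. Open balls would define the same class of Ahlfors regular spheres. We use closed balls so that $C$ also controls the total measure.

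**Theorem A** ([BK, Theorem 1.1]). *For an Ahlfors 2-regular metric sphere $Z$ the following are equivalent:*

1. *$Z$ is a quasisphere;*
2. *$Z$ is linearly locally contractible;*
3. *$Z$ is LLC.*

*The function $\eta$ or constant $\lambda$ in each condition depends only on that in any other condition and on the regularity constant.*

Bonk and Kleiner's most general result makes no assumption on area. For an integer $K\ge1$, a *$K$-approximation* of $Z$ consists of a graph $G$ with vertex set $V$ and graph distance $d_G$, an open cover $(U_v)_{v\in V}$ of $Z$, points $p_v\in Z$, and radii $r_v>0$, such that:

- **(K1)** Every vertex has valence at most $K$.
- **(K2)** $B(p_v,r_v)\subset U_v\subset B(p_v,Kr_v)$.
- **(K3)** If $v,v'$ are adjacent, then $U_v$ meets $U_{v'}$. If $U_v$ meets $U_{v'}$, then $d_G(v,v')<K$.
- **(K4)** Any two points of $U_v$ are joined by a path in $\operatorname{St}(v)=\bigcup\{U_{v'}:d_G(v,v')<K\}$.

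Its *mesh* is $\sup_v r_v$. For $E\subset Z$ put $V_E=\{v:U_v\cap E\neq\emptyset\}$. A *chain* is a finite nonempty sequence of vertices in which consecutive terms are adjacent. A weight $w\colon V\to[0,\infty)$ is *admissible* for $(E,F)$ if its sum along every chain from $V_E$ to $V_F$ is at least $1$. Let $\operatorname{mod}_G(E,F)$ be the infimum of $\sum_v w(v)^2$ over admissible weights.

**Theorem B** ([BK, Theorem 11.1]). *Let $Z$ be a doubling LLC metric sphere, and let $G_k$ be $K$-approximations of $Z$ with mesh tending to $0$. Then $Z$ is a quasisphere if and only if there are $C>0$ and $\mu>1$ such that*
$$\limsup_{k\to\infty}\ \operatorname{mod}_{G_k}\big(B(x,r),\,Z\setminus B(x,\mu r)\big)<C\qquad\text{for all }x\in Z,\ r>0.\tag{1}$$
*If (1) holds, then $\eta$ depends only on $K,C,\mu$ and the doubling and LLC constants.*

In [BK] the approximations satisfy further conditions, and each $G_k$ must be the 1-skeleton of a triangulation. We need none of these extra hypotheses.

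### Previous proofs

Semmes [S] proved a version of Theorem A for smooth surfaces. Four approaches to the general case are known.

- Bonk and Kleiner [BK] construct triangulations of $Z$ with controlled geometry and realize them by circle packings. They control distortion using the ring lemma, a comparison of discrete and continuous modulus, and a discrete Ferrand cross-ratio. Haïssinsky [Ha] develops the circle packing approach further.
- Rajala [R] constructs a harmonic function and its conjugate on the nonsmooth surface itself.
- Lytchak and Wenger [LW], and later Meier and Wenger [MW], use the existence and regularity theory for Plateau's problem in metric spaces.
- Ntalampekos and Romney [NR1, NR2] approximate the surface by polyhedral surfaces with control of both distance and area. They uniformize these and obtain a weakly quasiconformal limit, which is then shown to be quasisymmetric.

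The survey [N, §4] describes the later proofs as comparable in difficulty to the original. The last three approaches prove more than Theorem A in other directions. They require locally finite area, so they do not give Theorem B.

### What is new

The contribution is the proof, and specifically Proposition 1. It attaches a conformal structure to any finite cover of the sphere by continua in which each set meets boundedly many others. The triangulation it uses is arbitrary apart from being fine: there is no bound on valence, shape, or the number of triangles in a ball. All but boundedly many triangles near each set of the cover are made so thin or so small that they carry almost no energy.

This removes the need for controlled triangulations, circle packings, and approximation of the metric. No rectifiable curves or Sobolev functions on $(Z,d)$ occur. Ahlfors regularity is used only to count points in a net. The complete proof of Theorem A occupies Sections 2–4, and Section 5 adds Theorem B.

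Besides basic facts about Lipschitz functions in the plane, we use only these classical results:

- the uniformization theorem: a Riemann surface homeomorphic to $\mathbb S^2$ is conformally equivalent to $\widehat{\mathbb C}$;
- a planar graph has no $K_{3,3}$ minor;
- Tychonoff's theorem and invariance of domain;
- Borsuk's lemma [M, Lemma 62.2]: if $E\subset\mathbb S^2\setminus\{y,z\}$ is compact and this inclusion is null-homotopic, then $y$ and $z$ lie in the same component of $\mathbb S^2\setminus E$.

Several ideas are borrowed. A footnote in [BK] suggests uniformizing a polyhedral surface, made from their controlled triangulation, in place of packing circles. Polyhedral uniformization is also central to [NR1]. Processing a family in boundedly many rounds of disjoint sets appears in [BK, §6], and averaging over concentric annuli in [BK, §11]. Partitioning a planar graph into connected clusters is a standard device in graph theory; see [D] for a much deeper result of this kind. Section 3 is a streamlined form of the usual passage from capacity bounds to quasisymmetry [HK], [He, Theorem 10.19].

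## 2. A conformal structure adapted to a cover

A *test function* is a continuous function $u\colon\widehat{\mathbb C}\to\mathbb R$ that is locally Lipschitz outside a finite set. Its *energy* is
$$D(u)=\int_{\mathbb C}|\nabla u|^2 .$$
Energy is invariant under conformal changes of coordinates. We write $\operatorname{osc}_S\varphi=\sup_S\varphi-\inf_S\varphi$.

Let $(Y_i)_{i\in I}$ be a finite cover of a metric sphere $Z$ by nonempty compact connected sets. Suppose that each $Y_i$ meets $Y_j$ for at most $N$ indices $j$, including $j=i$. Let $\rho$ be the distance in the graph on $I$ in which distinct indices $i,j$ are adjacent when $Y_i$ meets $Y_j$. Put
$$S(i)=\{j\in I:\rho(i,j)\le N\},$$
so that $\#S(i)\le N^N$.

**Proposition 1.** *There is a homeomorphism $f\colon Z\to\widehat{\mathbb C}$ with the following property. For every $\varphi\colon I\to\mathbb R$ there is a test function $u$ such that*

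**(a)** *if $\varphi$ has the constant value $c$ on $S(i)$, then $u\circ f=c$ on $Y_i$;*

**(b)** $\displaystyle D(u)\le N^{3N}\sum_{i\in I}\big(\operatorname{osc}_{S(i)}\varphi\big)^2.$

*Proof.* Transport a simplicial triangulation of $\mathbb S^2$ to $Z$ by any homeomorphism. By uniform continuity, we can take it so fine that all triangles have diameter less than $\frac12\operatorname{dist}(Y_i,Y_j)$ for every disjoint pair $Y_i,Y_j$.

Call a set of vertices *connected* if it spans a connected subgraph of the 1-skeleton. Let $W_i$ be the set of vertices of the closed triangles that meet $Y_i$. Every vertex lies in some $W_i$. Each $W_i$ is connected because $Y_i$ is. If $W_i$ meets $W_j$, then $\rho(i,j)\le1$ by the choice of triangulation.

**Step 1: Labels.** We give each vertex $v$ a label $\ell(v)\in I$ so that
$$\text{each nonempty class }\ell^{-1}(i)\text{ is connected, and }\ \ell(W_i)\subset S(i)\text{ for all }i.\tag{2}$$

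By greedy colouring, split $I$ into $I_1,\dots,I_N$ so that for each $m$ the sets $Y_i$, $i\in I_m$, are pairwise disjoint. The corresponding sets $W_i$ are then pairwise disjoint too. In round $m=1,\dots,N$, do the following for each $i\in I_m$.

- If no vertex of $W_i$ has a label yet, give all of $W_i$ the label $i$.
- Otherwise, repeatedly choose an unlabelled vertex of $W_i$ adjacent to a labelled vertex of $W_i$, and copy that label to it. Since $W_i$ is connected, this labels all of $W_i$.

Labels are never changed. Each class starts as a connected set and grows along edges, so it remains connected.

We show by induction on $m$ that if $v\in W_j$ is labelled in round $m$, then $\rho(j,\ell(v))\le m$. Suppose $v$ is labelled while $W_i$ is processed. Its label is either $i$ or the label of a vertex of $W_i$ labelled in an earlier round. In both cases $\rho(i,\ell(v))\le m-1$. Since $v\in W_i\cap W_j$, we also have $\rho(i,j)\le1$. This completes the induction and proves (2).

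**Step 2: Any three distinct labels occur together on at most two triangles.** Suppose they occur together on three triangles. Place a new vertex inside each of these triangles and join it to the three corners. The resulting graph is planar. Contract each of the three label classes to a point, which is possible by (2). These three points and the three new vertices give a $K_{3,3}$ minor, a contradiction.

**Step 3: The map.** Let $1/\delta$ be the total number of triangles. Give an edge length $1$ if its endpoints have different labels, and length $\delta$ if they have the same label. A triangle with one, two or three labels then has side lengths
$$(\delta,\delta,\delta),\qquad(1,1,\delta),\qquad\text{or}\qquad(1,1,1),$$
respectively. Make each triangle a Euclidean triangle with these side lengths.

This turns $Z$ into an oriented polyhedral surface, and hence a Riemann surface. The charts are the orientation-preserving local isometries away from the vertices, and $\zeta\mapsto\zeta^{2\pi/\theta}$ at a vertex of cone angle $\theta$. Let $f\colon Z\to\widehat{\mathbb C}$ be a conformal homeomorphism for this structure.

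**Step 4: The energy.** Given $\varphi$, let $g\colon Z\to\mathbb R$ be affine on each Euclidean triangle, with $g(v)=\varphi(\ell(v))$ at the vertices. Then $u=g\circ f^{-1}$ is a test function, and (a) follows from (2). By conformal invariance, $D(u)$ is the sum of the Euclidean integrals $\int_T|\nabla g|^2$ over the triangles $T$. Put $\omega=\operatorname{osc}_T g$.

- If $T$ has one label, the integral is $0$.
- If $T$ has two labels, then $g$ is constant on the side of length $\delta$. The height over that side is some $h\ge\frac12$. The integral is $(\omega/h)^2\cdot\delta h/2\le\delta\omega^2$.
- If $T$ has three labels, it has area $\sqrt3/4$ and width at least $\sqrt3/2$ in every direction. So $|\nabla g|\le2\omega/\sqrt3$, and the integral is at most $\omega^2$.

The triangles meeting $Y_i$ have all their labels in $S(i)$. At most $1/\delta$ of them have two labels. By Step 2, at most $2\binom{\#S(i)}3$ have three labels. Together they contribute at most
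$$\Big(1+2\tbinom{\#S(i)}{3}\Big)\big(\operatorname{osc}_{S(i)}\varphi\big)^2\le N^{3N}\big(\operatorname{osc}_{S(i)}\varphi\big)^2 .$$
Summing over $i$ gives (b). ∎

## 3. From energy bounds to quasisymmetry

We need a weak form of the classical Teichmüller–Loewner estimate on the round sphere.

**Lemma 2.** *Let $u$ be a test function equal to $0$ on a connected set $E$ and to $1$ on a connected set $F$. If $a,b\in E$ and $c,e\in F$ are distinct, then*
$$1\le(4X+3)\,D(u),\qquad\text{where }X=\frac{\sigma(a,c)\,\sigma(b,e)}{\sigma(a,b)\,\sigma(c,e)}.$$

*Proof.* By Möbius invariance, assume $a=0$, $b=1$, $e=\infty$. Then $X=|c|$. We may also assume $\operatorname{Re}c\le\frac12$. Otherwise apply $\zeta\mapsto1-\zeta$, which interchanges $0$ and $1$ and decreases $|c|$.

Consider the concentric squares $Q_t=[-2X-t,\,t]\times[-X-t,\,X+t]$. For $\frac12<t<1$, the square $Q_t$ contains $0$ and $c$, but not $1$ or $\infty$. So $\partial Q_t$ meets both $E$ and $F$, and $\int_{\partial Q_t}|\nabla u|\,ds\ge2$ for almost every such $t$. Integrate in $t$ and apply the Cauchy–Schwarz inequality. Since $Q_1\setminus Q_{1/2}$ has area $4X+3$, we get
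$$1\le\Big(\int_{Q_1\setminus Q_{1/2}}|\nabla u|\Big)^2\le(4X+3)\,D(u).\qquad∎$$

**Proposition 3.** *Let $Z$ be a doubling $\lambda$-LLC metric sphere, let $\Lambda>1$ and $M>0$, and let $f_k\colon Z\to\widehat{\mathbb C}$ be homeomorphisms. Suppose that for each $x\in Z$ and $r>0$, and for all sufficiently large $k$ (depending on $x,r$), there is a test function $u$ with*
$$u\circ f_k=0\text{ on }B(x,r),\qquad u\circ f_k=1\text{ outside }B(x,\Lambda r),\qquad D(u)\le M.\tag{3}$$
*Then there is an $\eta$-quasisymmetric homeomorphism $Z\to\widehat{\mathbb C}$, where $\eta$ depends only on $\lambda,\Lambda,M$ and the doubling constant.*

*Proof.* Since $Z$ is compact and connected, it contains points $q_1,q_2,q_3$ at mutual distances at least $\frac12\operatorname{diam}Z$. After composing with Möbius maps, we may assume that every $f_k$ sends $q_j$ to $e^{2\pi ij/3}$. These images have mutual distances $\sqrt3$. For integers $n\ge20M$ put $t_n=1/(5\lambda^2\Lambda^n)$.

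**Step 1: The basic estimate.** We claim that if $d(x,y)\le t_n\,d(x,z)$, then
$$\sigma(f_kx,f_ky)\le\frac{20M}{n}\,\sigma(f_kx,f_kz)\qquad\text{for all large }k.\tag{4}$$

We may assume $x\ne y$. Put $R=d(x,z)/4$ and $r=R/(\lambda\Lambda^n)$. For large $k$, take functions $u_0,\dots,u_{n-1}$ as in (3) for the balls $B(x,\Lambda^jr)$. The gradient of $u_j$ vanishes almost everywhere outside
$$f_k\big(B(x,\Lambda^{j+1}r)\setminus B(x,\Lambda^jr)\big),$$
and these sets are pairwise disjoint. So the mean $u=\frac1n\sum_j u_j$ satisfies $D(u)\le M/n$. Moreover, $u\circ f_k$ equals $0$ on $B(x,r)$ and $1$ outside $B(x,R/\lambda)$.

At least two of the points $q_j$ lie outside $B(x,R)$. One of these two, call it $q$, satisfies $\sigma(f_kz,f_kq)\ge\sqrt3/2$. By LLC, $z$ and $q$ lie in a continuum outside $B(x,R/\lambda)$. Since $d(x,y)<r/\lambda$, the points $x$ and $y$ lie in a continuum in $B(x,r)$.

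Apply Lemma 2 to the images of these continua, with $(a,b,c,e)=(f_kx,f_ky,f_kz,f_kq)$. Using $\sigma(b,e)\le2$, we get
$$\frac nM\le3+\frac{16}{\sqrt3}\cdot\frac{\sigma(f_kx,f_kz)}{\sigma(f_kx,f_ky)}.$$
Since $3\le n/(2M)$ and $16/\sqrt3<10$, this gives (4).

**Step 2: The limit.** By Tychonoff's theorem, $(f_k)$ has a cluster point $f$ in the product space $\widehat{\mathbb C}^{Z}$. Each instance of (4) is a closed condition that holds for all large $k$. Therefore, for all $x,y,z\in Z$ and $n\ge 20M$,
$$d(x,y)\le t_n\,d(x,z)\quad\Longrightarrow\quad\sigma(fx,fy)\le\frac{20M}n\,\sigma(fx,fz).\tag{5}$$

Fixing $z\neq x$ and letting $n\to\infty$ shows that $f$ is continuous at $x$. It is not constant, because the points $f(q_j)$ are distinct. By (5), a fibre of $f$ with more than one point is open. It is also closed, which is impossible as $Z$ is connected. So $f$ is injective. By invariance of domain, $f(Z)$ is open as well as compact. Hence $f$ is a homeomorphism onto $\widehat{\mathbb C}$.

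**Step 3: Large ratios.** Let $\tau=t_n$ for $n=\lceil20M\rceil$. By (5),
$$d(x,y)\le\tau\,d(x,z)\quad\Longrightarrow\quad\sigma(fx,fy)\le\sigma(fx,fz).\tag{6}$$

Now suppose $d(x,y)\le ts$, where $s=d(x,z)>0$ and $t>\tau$. The points $x,y$ lie in a continuum in $B(x,2\lambda ts)$. Cover it by at most $m$ open balls of radius $\tau s/4$, where $m=m(t)$ is nondecreasing and depends only on $t,\lambda,\tau$ and the doubling constant. By connectedness there are points $x=x_0,x_1,\dots,x_l=y$ with $l\le m$ and $d(x_j,x_{j+1})\le\tau s/2$.

Put $a_j=\sigma(fx_j,fx)+\sigma(fx,fz)$. For each $j$, some $z'\in\{x,z\}$ satisfies $d(x_j,z')\ge s/2$. By (6),
$$\sigma(fx_j,fx_{j+1})\le\sigma(fx_j,fz')\le a_j .$$
Thus $a_{j+1}\le2a_j$, and so $\sigma(fx,fy)\le2^{m(t)}\sigma(fx,fz)$.

Together with (5), this proves the quasisymmetry inequality with a finite nondecreasing function $\theta$ in place of $\eta$. This function depends only on the stated data, and $\theta(t)\to0$ as $t\to0$. The homeomorphism $\eta(t)=t+\int_1^2\theta(ts)\,ds$, with $\eta(0)=0$, dominates $\theta$. ∎

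## 4. Proof of Theorem A

**LLC implies quasisphere.** Let $Z$ be $\lambda$-LLC with regularity constant $C$. For $0<\varepsilon\le r$,
$$\text{an }\varepsilon\text{-separated subset of }\bar B(x,r)\text{ has at most }36C^2(r/\varepsilon)^2\text{ points}.\tag{7}$$
This is trivial if $\varepsilon>\operatorname{diam}Z$. Otherwise it follows by comparing measures, since the closed balls of radius $\varepsilon/3$ about the points are disjoint and lie in $\bar B(x,2r)$. In particular, $Z$ is doubling with constant depending only on $C$.

Let $\varepsilon=1/k$, and let $I\subset Z$ be a maximal $\varepsilon$-separated set. For $a\in I$, let $Y_a$ be the component of $\bar B(a,\lambda\varepsilon)$ containing $a$. By LLC it contains $B(a,\varepsilon)$, so these sets cover $Z$. If $Y_a$ meets $Y_b$, then $d(a,b)\le2\lambda\varepsilon$. By (7), Proposition 1 applies with $N=\lceil144C^2\lambda^2\rceil$. Call the resulting homeomorphism $f_k$. With $L=2\lambda N+1$, we have
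$$S(a)\subset B(y,L\varepsilon)\qquad\text{whenever }y\in B(a,\varepsilon).\tag{8}$$

Fix $x$ and $r$, and let $k$ be so large that $L\varepsilon\le r$. Let $u$ be the test function that Proposition 1 gives for
$$\varphi(a)=\min\big\{1,\ \max\{0,\ d(x,a)/r-2\}\big\}.$$
This function equals $0$ on $I\cap B(x,2r)$ and $1$ on $I\setminus B(x,3r)$. By (8) and (a), $u\circ f_k$ equals $0$ on $B(x,r)$ and $1$ outside $B(x,4r)$.

By (8) with $y=a$, the oscillation of $\varphi$ on $S(a)$ is at most $2L\varepsilon/r$, and it vanishes unless $a\in B(x,4r)$. Hence (b) and (7) give
$$D(u)\le N^{3N}\cdot36C^2\Big(\frac{4r}\varepsilon\Big)^2\Big(\frac{2L\varepsilon}r\Big)^2=(48CL)^2N^{3N}.$$
So (3) holds with $\Lambda=4$ and with $M$ depending only on $C$ and $\lambda$. Proposition 3 now gives the required map.

The other two implications are standard. We include them for completeness.

**Quasisphere implies linearly locally contractible.** Let $f\colon Z\to\widehat{\mathbb C}$ be $\eta$-quasisymmetric, and choose $\mu>1$ with $\eta(1/\mu)\le\frac12$. Given $x$ and $r$, put $h(y)=\sigma(fx,fy)$ and $s=\sup_{B(x,r)}h>0$. Quasisymmetry gives
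$$h\le s\ \text{ on }B(x,r),\qquad h\ge2s\ \text{ outside }B(x,\mu r).\tag{9}$$
If $r\le\operatorname{diam}Z/(2\mu)$, then $B(x,\mu r)\neq Z$. So $\{h\le s\}$ is the preimage of a proper spherical cap, and is contractible. It contains $B(x,r)$ and lies in $B(x,\mu r)$. Thus $Z$ is $2\mu$-linearly locally contractible.

**Linearly locally contractible implies LLC.** Let $\lambda$ be the contractibility constant. If $r\le\operatorname{diam}Z/\lambda$, the tracks of a contraction join any two points of $B(x,r)$ within $B(x,\lambda r)$. For larger $r$ we have $B(x,\lambda r)=Z$, which is connected.

Now let $y,z$ be distinct points outside $B(x,r)$. Then $r\le\operatorname{diam}Z$, so the compact set $E=\bar B(x,r/(2\lambda))$ is contractible in $B(x,r)\subset Z\setminus\{y,z\}$. By Borsuk's lemma, $y$ and $z$ lie in one component of the open set $Z\setminus E$. They are therefore joined by a path there. Thus $Z$ is $2\lambda$-LLC. ∎

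## 5. Proof of Theorem B

We drop the index $k$ from the data of $G_k$. By (K1), a closed ball of radius $L$ in $G$ has at most $(K+1)^L$ vertices. The set $V$ is finite, because every $U_v$ meets a member of a fixed finite subcover, and by (K3) each member meets only finitely many of the $U_v$.

**Sufficiency.** Assume (1). By (K4), $U_v$ lies in a single component $Y_v$ of the closure of $\operatorname{St}(v)$. If $Y_v$ meets the open set $U_{v'}$, then so does $\operatorname{St}(v)$, and hence $d_G(v,v')<2K$. Consequently, if $Y_v$ meets $Y_{v''}$, then $d_G(v,v'')<4K$.

So Proposition 1 applies to $(Y_v)_{v\in V}$ with $N=(K+1)^{4K}$. Call the resulting homeomorphism $f_k$. The set $S(v)$ lies within $d_G$-distance $L=4KN$ of $v$.

Fix $x$ and $r$. Put $E=B(x,2r)$ and $F=Z\setminus B(x,2\mu r)$. For large $k$, there is a weight $w$ admissible for $(E,F)$ with $\sum w(v)^2<C$, and every $U_v$ has diameter less than $r/(L+1)$. Set $\varphi=0$ on $V_E$. For $v\notin V_E$, set
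$$\varphi(v)=\min\Big\{1,\ \inf\sum_{j}w(v_j)\Big\},$$
where the infimum is over chains $(v_j)$ from $V_E$ to $v$. Then $\varphi=1$ on $V_F\setminus V_E$, and
$$|\varphi(v)-\varphi(v')|\le w(v)+w(v')\qquad\text{for adjacent }v,v'.\tag{10}$$
Let $u$ be the test function that Proposition 1 gives for $\varphi$.

If $y\in U_v$ and $v'\in S(v)$, then $U_{v'}\subset B(y,r)$ by (K3). So $S(v)\subset V_E$ when $y\in B(x,r)$, and $S(v)\subset V_F\setminus V_E$ when $y\notin B(x,(2\mu+1)r)$. By (a), $u\circ f_k$ equals $0$ on $B(x,r)$ and $1$ outside $B(x,(2\mu+1)r)$.

Summing (10) along shortest chains from $v$ gives
$$\operatorname{osc}_{S(v)}\varphi\le4\sum_{d_G(v,v')\le L}w(v').$$
By (b) and the Cauchy–Schwarz inequality,
$$D(u)\le16\,N^{3N}(K+1)^{2L}\sum_v w(v)^2\le16\,N^{3N}(K+1)^{2L}\,C.$$
Thus (3) holds with $\Lambda=2\mu+1$ and with $M$ depending only on $K$ and $C$. Proposition 3 gives the required map.

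**Necessity.** Let $f\colon Z\to\widehat{\mathbb C}$ be $\eta$-quasisymmetric. Fix $x$ and $r$, and take $\mu,h,s$ as in (9). Put $d_v=\operatorname{diam}f(U_v)$. By uniform continuity, $d_v\le s$ for all $v$ once $k$ is large. Define $w(v)=d_v/s$ if $U_v$ meets $\{h<2s\}$, and $w(v)=0$ otherwise.

The oscillation of $\min\{h,2s\}$ on $U_v$ is at most $s\,w(v)$. Consecutive sets along a chain intersect, so (9) shows that $w$ is admissible for $(B(x,r),Z\setminus B(x,\mu r))$.

If $y\in U_v$ and $z\notin U_v$, then $d(p_v,y)\le K\,d(p_v,z)$ by (K2). Hence $d_v\le2\eta(K)\,\sigma(fp_v,fz)$. So $f(U_v)$ contains an open cap of chordal radius $d_v/(2\eta(K))\le1$, which has spherical area $\pi d_v^2/(4\eta(K)^2)$.

The sets $f(U_v)$ with $w(v)>0$ lie within distance $3s$ of $f(x)$, in a region of area at most $9\pi s^2$. By (K3), no point belongs to more than $(K+1)^K$ of them. Comparing areas gives
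$$\sum_v w(v)^2\le36\,\eta(K)^2(K+1)^K .$$
This proves (1) with any larger constant $C$. ∎
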